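# Exact two-parameter reduction and equilibrium phases of biaxial nematic systems with continuous and discrete orientational degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean-field λ-model of biaxial nematics, both on the rotation group and in its six-state version. We prove a sharp inequality for the one-molecule partition function. It implies that, at every temperature and for every λ > 0, each equilibrium state is described by two scalar order parameters, in zero field and in aligned external fields. For the continuum model this reduces ten unknowns to two, with no assumption on the eigenframes of the order tensors. In zero field both models have only three phases, and none is re-entrant. For the six-state model we prove the complete phase diagram, which has one triple point and two tricritical points.

## 1 Introduction

A mean-field theory becomes tractable once the symmetry of its equilibrium states is known. For the Maier–Saupe theory of rod-like molecules this is settled: every solution of the equations of state is axially symmetric [7, 8].

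The theory of board-like molecules, begun by Freiser [2] and Straley [3], involves two order tensors $Q$ and $B$, hence ten scalar unknowns. Its most studied case is the λ-model of Sonnet, Virga and Durand [4]. The accepted phase diagram of this model [4–6] rests on a reduction to two scalars $S$ and $T'$, in which $Q$ is uniaxial and $B$ is maximally biaxial in the same frame. We know of no proof that equilibrium states have this form. Xu and Zhang [9] conjectured the weaker property that the tensors share an eigenframe, which still leaves four scalars. They proved it for interactions that are not fully attractive or have one weak coupling. This does not cover the λ-model at low temperature.

Six-state models, in which the molecular axes lie along fixed directions, have similar phase diagrams [10]. De Matteis, Giglio and Moro [1] derived the equations of state of the six-state λ-model. They stated that all zero-field solutions obey two-parameter reductions, and described a diagram with triple and tricritical points. That classification of solutions turns out to be false (see the Remark in Section 3), so the reduction needs a proof in the discrete case too.

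In this work we establish the following.

1. The reduction holds for all equilibrium states of both models, also in aligned external fields (Theorem 3.2). It follows from a sharp inequality (Theorem 3.1).
2. In both models the zero-field order parameters increase on cooling. The phase sequence is isotropic–uniaxial–biaxial or isotropic–biaxial (Theorem 4.1).
3. In the six-state model the biaxial equilibrium is unique up to symmetry, and the order of every transition is determined (Theorem 4.2). The uniaxial–biaxial tricritical point has $0.211<\lambda<0.214$, which corrects the value $0.217$ in [1].

Our main tool is a positivity property of moments, in the spirit of the Griffiths–Ginibre inequalities [11]. We obtain it from a heat semigroup, a device used for rotors by Herbst [12]. We also average over reflections, as in [9], and use Topkis' comparison of maximisers [13].

Section 2 defines the models. Section 3 proves the inequality and the reduction. Section 4 treats the phase diagram, and Section 5 lists what remains open.

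## 2 The λ-model for biaxial nematics

A molecule with orthonormal axes $(e,e_\perp,m)$ carries the tensors
$$\mathbf q=m\otimes m-\tfrac13 I,\qquad \mathbf b=e\otimes e-e_\perp\otimes e_\perp .$$
Write $A\cdot A'=\operatorname{Tr}(AA')$ and $|A|^2=A\cdot A$. For $\mu,\lambda>0$ the Hamiltonian is
$$\mathcal H=-\frac{\mu}{2N}\sum_{i,j}(\mathbf q_i\cdot\mathbf q_j+\lambda\,\mathbf b_i\cdot\mathbf b_j)-\sum_i(\epsilon\cdot\mathbf q_i+\chi\cdot\mathbf b_i).$$
We consider two a priori probability measures $\nu$.

- In the *continuum model*, $\nu$ is Haar measure on $SO(3)$. Tensors range over the traceless symmetric matrices, and $\mathcal G=SO(3)$.
- In the *discrete model*, $\nu$ is uniform on the six ways of placing the molecular axes along the coordinate axes. Tensors range over the traceless diagonal matrices, and $\mathcal G$ is the group of permutation matrices.

Set
$$U=\operatorname{diag}(-1,-1,2),\qquad V=\operatorname{diag}(1,-1,0),\qquad t=\frac{\mu}{k_BT},\qquad s=\lambda t .$$
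The external fields are *aligned* if $\epsilon/k_BT=h_0U$ and $\chi/k_BT=k_0V$ with $h_0,k_0\ge0$. We assume this throughout. It includes the case of zero fields.

The one-molecule partition function and its restriction are
$$Z(H,K)=\int e^{H\cdot\mathbf q+K\cdot\mathbf b}\,d\nu,\qquad Y(h,k)=Z(hU,kV).$$
In the discrete model,
$$Y=\tfrac13\left(e^{2h}\cosh 2k+2e^{-h}\cosh k\right).\tag{2.1}$$
In the continuum model, use Euler angles $(\phi,\vartheta,\psi)$ and put $c=\cos\vartheta$, $a_\pm=(1\pm c)^2/2$. Then $U\cdot\mathbf q=3c^2-1$ and $V\cdot\mathbf b=a_+\cos(2\phi+2\psi)+a_-\cos(2\phi-2\psi)$, so
$$Y=\int_0^1e^{h(3c^2-1)}I_0(ka_+)\,I_0(ka_-)\,dc .\tag{2.2}$$

## 3 Thermodynamic limit and equations of state

By Sanov's theorem and Varadhan's lemma [14], $N^{-1}\log Z_N$ converges to the maximum, over probability densities $\rho$, of
$$-\int\rho\log\rho\,d\nu+\frac t2|Q|^2+\frac s2|B|^2+h_0U\cdot Q+k_0V\cdot B .$$
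Here $Z_N$ is the $N$-molecule partition function, $Q=\int\mathbf q\rho\,d\nu$ and $B=\int\mathbf b\rho\,d\nu$. The maximisers are the *equilibrium states*.

Write each quadratic term as a maximum of linear ones and apply the Gibbs variational principle. The equilibrium states are then the densities $\rho=e^{H\cdot\mathbf q+K\cdot\mathbf b}/Z$ for which $(H,K)$ maximises
$$F(H,K)=\log Z(H,K)-\frac{|H-h_0U|^2}{2t}-\frac{|K-k_0V|^2}{2s}.$$
They satisfy $H=h_0U+tQ$ and $K=k_0V+sB$. In the discrete model, the stationarity conditions of $F$ are the equations of state of [1].

### 3.1 A sharp inequality

Let $\omega=e^{2\pi i/3}$ and $\Omega=\operatorname{diag}(\omega,\omega^2,1)$, and define the complex observables
$$p=\Omega\cdot\mathbf q,\qquad r=\frac{\Omega\cdot\mathbf b}{i\sqrt3}.$$
Any real traceless diagonal pair has the form $H=\alpha\Omega+\bar\alpha\bar\Omega$, $K=(\beta\Omega-\bar\beta\bar\Omega)/(i\sqrt3)$, with $\alpha,\beta\in\mathbb C$. In these coordinates
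$$|H|^2=6|\alpha|^2,\qquad |K|^2=2|\beta|^2,\qquad H\cdot\mathbf q+K\cdot\mathbf b=\alpha p+\bar\alpha\bar p+\beta r+\bar\beta\bar r.\tag{3.1}$$
Real values $(\alpha,\beta)=(h,k)$ give the pair $(hU,kV)$.

**Lemma 3.1.** *In both models, every monomial in $p,\bar p,r,\bar r$ has a nonnegative integral. The integrals of $p^3$, $pr^2$ and $r^6$ are positive.*

*Proof.* In the discrete model $(p,r)$ is uniform on the six points $(\omega^j,\pm\omega^j)$. Every such integral is therefore $0$ or $1$, and the three listed equal $1$.

In the continuum model put $(e_1,e_2,e_3)=(e,e_\perp,m)$. Let $L_{ij}$ generate the rotations of the molecule in the plane of $e_i,e_j$, and set
$$\Delta=\sum_{i<j}L_{ij}^2,\qquad \Gamma(f,g)=\sum_{i<j}L_{ij}f\,L_{ij}g .$$
For a complex traceless symmetric $A$, let $A_{ij}=e_i\cdot Ae_j$. Then $A\cdot\mathbf q=A_{33}$ and $A\cdot\mathbf b=A_{11}-A_{22}$. Moreover $L_{ij}A_{ii}=-L_{ij}A_{jj}=2A_{ij}$ and $L_{ij}A_{ij}=A_{jj}-A_{ii}$. Hence $\Delta$ multiplies $A\cdot\mathbf q$ and $A\cdot\mathbf b$ by $-6$, and
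$$\begin{aligned}
\Gamma(A\cdot\mathbf q,A'\cdot\mathbf q)&=4A_{13}A'_{13}+4A_{23}A'_{23},\\
\Gamma(A\cdot\mathbf b,A'\cdot\mathbf b)&=16A_{12}A'_{12}+4A_{13}A'_{13}+4A_{23}A'_{23},\\
\Gamma(A\cdot\mathbf q,A'\cdot\mathbf b)&=4A_{23}A'_{23}-4A_{13}A'_{13}.
\end{aligned}$$
Put $C=(AA'+A'A)/2$ and eliminate the off-diagonal products using $C_{ii}=\sum_jA_{ij}A'_{ij}$. The three right-hand sides become
$$\begin{gathered}
\tfrac43A\cdot A'+4\,C\cdot\mathbf q-4(A\cdot\mathbf q)(A'\cdot\mathbf q),\\
4A\cdot A'-12\,C\cdot\mathbf q-4(A\cdot\mathbf b)(A'\cdot\mathbf b),\\
-4\,C\cdot\mathbf b-2(A\cdot\mathbf q)(A'\cdot\mathbf b)-2(A\cdot\mathbf b)(A'\cdot\mathbf q).
\end{gathered}$$
Since $\Omega^2=\bar\Omega$ and $\Omega\bar\Omega=I$, we obtain the following relations and their conjugates:
$$\begin{aligned}
\Gamma(p,p)&=4\bar p-4p^2,&\Gamma(r,r)&=4\bar p-4r^2,&\Gamma(p,r)&=4\bar r-4pr,\\
\Gamma(p,\bar p)&=4-4p\bar p,&\Gamma(r,\bar r)&=4-4r\bar r,&\Gamma(p,\bar r)&=2\bar pr-2p\bar r.
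\end{aligned}\tag{3.2}$$
In each entry the only negative term is the product of the two arguments.

Together with $\Delta(fg)=f\Delta g+g\Delta f+2\Gamma(f,g)$, these rules define an operator $\mathcal D$ on polynomials in four indeterminates which represents $\Delta$. It does not raise the degree, and its off-diagonal entries in the monomial basis are nonnegative. So $e^{\tau\mathcal D}$ has nonnegative entries for $\tau\geq0$.

At the orientation where $e_1,e_2,e_3$ are the coordinate vectors, $p=r=1$. There $e^{\tau\Delta}f\ge0$ for every monomial $f$. Letting $\tau\to\infty$ gives $\int f\,d\nu\ge0$.

Finally, write $f\to g$ if a monomial $g\ne f$ occurs in $\mathcal Df$. Since $\int\Delta f\,d\nu=0$, positivity of $\int g\,d\nu$ then forces positivity of $\int f\,d\nu$. By (3.2),
$$p^3\to p\bar p\to1,\qquad pr^2\to p\bar p,\qquad r^6\to\bar pr^4\to\bar p^2r^2\to\bar p^3 .\qquad\square$$

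The next lemma allows us to pass to diagonal tensors.

**Lemma 3.2.** *In the continuum model, a pair that maximises $Z(H,K)$ at fixed $|H|$ and $|K|$ commutes.*

*Proof.* We may take $K=\operatorname{diag}(k_1,k_2,k_3)\neq0$ with $k_1\ge k_2\ge k_3$. Matrix entries now refer to the fixed frame. Integrating over rotations about $m$ gives
$$Z=\int_{S^2}e^{m\cdot Hm}\,w(\sigma)\,dm,\qquad \sigma=2|K|^2-4\,m\cdot K^2m+(m\cdot Km)^2\ge0 .$$
Here $dm$ is normalised and $w(\sigma)=I_0(\sqrt\sigma)$, so $w,w',w''>0$. The function $\sigma$ is even in each $m_j$.

*Step 1: signs.* Take $m$ in the positive octant and put $a_{ij}=2H_{ij}m_im_j$. Averaging $e^{a_{12}+a_{13}+a_{23}}$ over the sign changes of the $m_j$ gives $\prod\cosh a_{ij}+\prod\sinh a_{ij}$. If $H_{12}H_{13}H_{23}<0$, reversing the sign of $H_{12}$ would therefore increase $Z$. So this product is nonnegative. After conjugation by a diagonal matrix of signs, we may assume $H_{12},H_{13},H_{23}\ge0$.

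*Step 2: two entries vanish.* The off-diagonal directions are tangent to the sphere $|K|=\text{const}$. Stationarity in these directions gives, for $\{i,j,l\}=\{1,2,3\}$,
$$\int_{S^2}m_im_j\,(2k_l+m\cdot Km)\,w'(\sigma)\,e^{m\cdot Hm}\,dm=0 .$$
For almost every $m$,
$$2k_1+m\cdot Km>k_1-k_2\ge0,\qquad 2k_3+m\cdot Km<k_3-k_2\le0 .$$
For $l=1$, averaging over signs leaves a positive weight times
$$\sinh a_{23}\cosh a_{12}\cosh a_{13}+\cosh a_{23}\sinh a_{12}\sinh a_{13}.$$
Both terms are nonnegative, so $H_{23}=0$. The case $l=3$ gives $H_{12}=0$ in the same way.

*Step 3: the last entry.* Suppose $H_{13}\ne0$. Fix $m_2\in(-1,1)$, and let $\psi/2$ be the polar angle of $(m_1,m_3)$. Up to a positive factor, the integral over this circle is
$$J=\int_0^{2\pi}e^{a\cos(\psi-\theta)}g(\cos\psi)\,d\psi,\qquad a>0,\quad\sin\theta\ne0,$$
where $g(\cos\psi)=w(\sigma)$. The angle $\theta$ does not depend on $m_2$, and rotating $H$ about the second axis changes only $\theta$. Since $k_1>k_3$, $\sigma$ is a quadratic in $\cos\psi$ with positive leading coefficient. Thus $g''>0$.

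Put $c=\cos\theta$ and, with $(\cdot)_n$ the rising factorial,
$$\kappa_j(c,x)=e^{acx}\sum_{n\ge0}\frac{[a^2(1-c^2)/4]^n\,(1-x^2)^{n+j-1/2}}{n!\,(1/2)_{n+j}} .$$
Then $J=2\int_{-1}^1\kappa_0\,g\,dx$, and termwise differentiation gives $\partial_c\kappa_j=-\frac a2\partial_x\kappa_{j+1}$. As $\kappa_1$ and $\kappa_2$ vanish at $x=\pm1$, two integrations by parts give
$$\frac{d^2J}{dc^2}=\frac{a^2}2\int_{-1}^1\kappa_2\,g''\,dx>0 .$$
So $Z$ is strictly convex in $c$, and cannot be maximal at $|c|<1$. Hence $H$ is diagonal. $\square$

**Theorem 3.1.** *In both models, let $|H|^2=6h^2$ and $|K|^2=2k^2$ with $h,k\ge0$. Then*
$$Z(H,K)\le Y(h,k).$$
*Equality holds if and only if $(H,K)=(hRUR^T,kRVR^T)$ for some $R\in\mathcal G$.*

*Proof.* The maximum at fixed norms is attained. By Lemma 3.2 and invariance under $\mathcal G$, it suffices to consider diagonal pairs. By (3.1) and Lemma 3.1, $Z$ is then a power series in $\alpha,\bar\alpha,\beta,\bar\beta$ with nonnegative coefficients. Hence $Z\le Y(|\alpha|,|\beta|)$.

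Equality forces every term of the series to be nonnegative. In particular $\alpha^3\ge0$, $\alpha\beta^2\ge0$ and $\beta^6\ge0$, which means $(\alpha,\beta)=(h\omega^j,\pm k\omega^j)$. These are the images of $(hU,kV)$ under permutations of the axes. The converse follows from invariance. $\square$

### 3.2 Two-parameter reduction

For $h,k\ge0$ define
$$f(h,k)=\log Y(h,k)-\frac{3(h-h_0)^2}{t}-\frac{(k-k_0)^2}{s}.$$

**Theorem 3.2.** *In both models, for all $t,\lambda>0$ and all aligned fields, the equilibrium states are exactly those with $(H,K)=(hRUR^T,kRVR^T)$, where $(h,k)$ maximises $f$ and $R\in\mathcal G$ fixes $h_0U$ and $k_0V$. Their order tensors are*
$$Q=\tfrac S3\,RUR^T,\qquad B=T'\,RVR^T,$$
*and the equations of state are*
$$S=\frac{3(h-h_0)}t=\tfrac12\partial_h\log Y\ge0,\qquad T'=\frac{k-k_0}s=\tfrac12\partial_k\log Y\ge0 .\tag{3.3}$$
*Moreover, $T'>0$ implies $S>0$.*

*Proof.* Let $|H|^2=6h^2$ and $|K|^2=2k^2$. By Cauchy–Schwarz, $|H-h_0U|^2\ge6(h-h_0)^2$ and $|K-k_0V|^2\ge2(k-k_0)^2$. Theorem 3.1 then gives $F(H,K)\le f(h,k)$, with equality at $(hU,kV)$. So the two maxima agree.

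The Taylor coefficients of $Y$ are nonnegative. A maximiser of $f$ therefore has $h\ge h_0$ and $k\ge k_0$, and it is stationary even if it lies on the boundary of the quadrant. This gives (3.3). The equality cases of Theorem 3.1 and of Cauchy–Schwarz give the stated form of $(H,K)$.

Finally, the coefficient of $hk^2$ in $Y$ is positive by Lemma 3.1, so $k>0$ implies $S>0$. $\square$

**Remark.** The theorem does not extend to all solutions of the equations of state, contrary to Lemma 3.1 and Theorem 3.1 of [1]. Take the discrete model with zero fields and $\lambda=1/3$. Put $\xi_\pm=\alpha\pm\beta$ and $\varphi(\xi)=\sum_{j=0}^2e^{2\operatorname{Re}(\xi\omega^j)}$. Then
$$F=\log\frac{\varphi(\xi_+)+\varphi(\xi_-)}6-\frac{3(|\xi_+|^2+|\xi_-|^2)}{2t}.$$
For real $\xi$, the function $\varphi'(\xi)/\xi=2\int_{-1}^2e^{\xi y}dy$ increases on $[0,\infty)$ and diverges as $\xi\to-\infty$. It therefore takes equal values at some $\xi_+>0>\xi_-$. Choose $t$ so that this common value is $3[\varphi(\xi_+)+\varphi(\xi_-)]/t$.

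Then $(\xi_+,\xi_-)$ is stationary, and by symmetry so is $(\xi_+,\omega\xi_-)$. At the latter point $-\pi/3<\arg\alpha<0$. Hence $Q=H/t$ has three distinct eigenvalues, whereas the classification in [1] allows only uniaxial $Q$.

## 4 Order parameters in the two-parameter reduction

From now on $h_0=k_0=0$. By Theorem 3.2, an equilibrium state is *isotropic* ($S=T'=0$), *uniaxial* ($S>0=T'$) or *biaxial* ($S,T'>0$).

The restriction to $k=0$ is the Maier–Saupe problem. Let $f_0(t)=\max_hf(h,0)$ and $t_{MS}=\sup\{t:f_0(t)=0\}$. The maximisers of this problem vanish for $t<t_{MS}$ and are positive for $t>t_{MS}$.

### 4.1 Phase behaviour in the absence of external fields

**Lemma 4.1.** *In both models, $\partial_h\partial_k\log Y>0$ for $k>0$.*

*Proof.* By (2.1), the discrete $\partial_k\log Y$ is a weighted mean of $2\tanh2k$ and $\tanh k$. The weight of the larger term increases with $h$.

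In the continuum put $A=I_1/I_0$. By (2.2), the mixed derivative is the covariance of $3c^2-1$ and $\Psi(c)=\sum_\pm a_\pm A(ka_\pm)$ under a positive density on $[0,1]$. It suffices to show that $\Psi$ is strictly increasing. Since $(xA)'=x(1-A^2)$,
$$\Psi'(c)=\sqrt{2/k}\,\big[W(ka_+)-W(ka_-)\big],\qquad W(x)=\frac{x^2(I_0^2-I_1^2)}{\sqrt x\,I_0^2}.$$
The numerator and denominator of $W$ vanish at $0$, and the ratio of their derivatives is $4x^{3/2}/(1+4xA)$. By the monotone form of l'Hôpital's rule, $W$ increases if this ratio does. That is the case if
$$3I_0^2+12xI_0I_1-8x^2(I_0^2-I_1^2)>0 .$$
Write $I_0^2=\sum c_nx^{2n}$, where $c_0=1$ and $c_n/c_{n-1}=(2n-1)/(2n^3)$. The left-hand side equals
$$\sum_{n\ge0}c_n\Big(3+12n-\frac{16n^2}{2n-1}\Big)x^{2n}\ \ge\ 3-\frac{x^2}2+\frac{17x^4}{32}>0,$$
because all terms with $n\ge2$ are positive. $\square$

**Theorem 4.1.** *In both models the following hold.*

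1. *At fixed $\lambda$, the equilibrium values of $S$ and $T'$ are nondecreasing in $t$.*
2. *There is a continuous, strictly decreasing function $t_B(\lambda)$ such that all equilibria are biaxial for $t>t_B$. For $t<t_B$ they are the Maier–Saupe equilibria.*
3. *Define $\lambda_{tp}$ by $t_B(\lambda_{tp})=t_{MS}$. On cooling, the sequence is isotropic–uniaxial–biaxial if $\lambda<\lambda_{tp}$, and isotropic–biaxial if $\lambda>\lambda_{tp}$.*

*Proof.* Let $(h,k)$ and $(h',k')$ be maximisers at $(t,s)$ and $(t',s')$, with $t\le t'$ and $s\le s'$. Compare the first with their componentwise minimum and the second with their componentwise maximum. Adding the two inequalities and using Lemma 4.1 gives
$$3\Big(\frac1t-\frac1{t'}\Big)(h^2-h'^2)_++\Big(\frac1s-\frac1{s'}\Big)(k^2-k'^2)_+\le0 .\tag{4.1}$$
So $t<t'$ implies $h\le h'$, and $s<s'$ implies $k\le k'$. By convexity and Lemma 4.1, both components of $\nabla\log Y$ are nondecreasing in both variables. With (3.3), this proves part 1.

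Let $s_c(t)=\sup\{s:\max f=f_0(t)\}$. This is finite, since $\log Y(0,k)\to\infty$ as $k\to\infty$. It is at least $1/2$, since $Y(h,k)\le Y(h,0)e^{2k^2}$. All maximisers have $k=0$ for $s<s_c$, and all have $k>0$ for $s>s_c$. By (4.1), $s_c$ is nonincreasing. It is left-continuous because the set $\{\max f=f_0\}$ is closed.

Suppose that $s_c(t+)<s<s_c(t)$. Maximisers at $(t_n,s)$ with $t_n\downarrow t$ are biaxial, and accumulate at a maximiser $(h,0)$ at $(t,s)$. Dividing the equation $\partial_k\log Y=2k/s$ by $k$ and passing to the limit gives $\partial_k^2\log Y(h,0)=2/s$. Then $(h,0)$ is not a local maximum for any larger $s$, which contradicts $s<s_c(t)$. So $s_c$ is continuous.

Thus $s_c(t)/t$ decreases strictly and continuously from $\infty$ to $0$. Its inverse function is $t_B$, and parts 2 and 3 follow. $\square$

### 4.2 The phase diagram of the discrete model

Put
$$P=\frac{1+2S}3,\qquad \ell(S)=\log\frac{1+2S}{1-S},\qquad L(k)=\log\frac{\cosh2k}{\cosh k}.$$
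Apply the Gibbs variational principle to the two terms of (2.1), and maximise over $h$. This gives $h=tS/3$, and leaves the maximisation over $S\ge0$ and $k\ge0$ of
$$-P\log3P-(1-P)\log\tfrac{3(1-P)}2+\frac{tS^2}3+P\log\cosh2k+(1-P)\log\cosh k-\frac{k^2}s .\tag{4.2}$$

At $k=0$ this is the three-state Curie–Weiss–Potts model, whose maximisers are known [15]:

- $S=0$ for $t<t_{MS}=4\log2$;
- $S=0$ and $S=1/2$ for $t=4\log2$;
- the unique root of $\ell(S)=tS$ in $(1/2,1)$ for $t>4\log2$. This root increases with $t$.

Denote the largest of these maximisers by $S_t$.

The expression (4.2) is strictly concave in $k^2$. Its maximiser $k(S)$ is positive exactly when $s(1+S)>1$, and then solves
$$u(k,P):=2P\tanh2k+(1-P)\tanh k=2k/s .\tag{4.3}$$
Let $\Phi(S)$ be the maximum of (4.2) over $k$, and set $\Lambda(S)=L(k(S))$. Then
$$\Phi'(S)=\tfrac23\,[\,tS-\ell(S)+\Lambda(S)\,].$$
Biaxial equilibria lie in the interval $\mathcal B=\{S\in(0,1):s(1+S)>1\}$.

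**Lemma 4.2.** *At every point of $\mathcal B$ where $\Lambda\le\ell$, we have $\Lambda''<\ell''$. If $k(S)\to0$ at the left endpoint $S_0$ of $\mathcal B$, then $\Lambda'(S_0+)=9/(6+10S_0)$.*

*Proof.* Put $v=u/k-u_k$, which is positive because $u$ is strictly concave in $k$. Differentiating (4.3) gives $dk/dP=L'/v$. Hence
$$\Lambda'=\frac23\frac{L'^2}{v},\qquad -\Lambda''=\frac49\,\frac{L'^2\,(-u_{kk}L'-3L''v)}{v^3}.\tag{4.4}$$
With $x=\cosh2k-1$ we have $\tanh^2k=x/(x+2)$, and
$$L'=\frac{x+3}{x+1}\tanh k,\qquad L''=\frac{2(3-x^2)}{(x+1)^2(x+2)},$$
$$-u_{kk}=\Big[\frac{16P(x+2)}{(x+1)^3}+\frac{4(1-P)}{x+2}\Big]\tanh k .$$
If $x\ge\sqrt3$, then $L''\le0$ and (4.4) gives $\Lambda''<0$.

Now let $x<\sqrt3$, and introduce
$$n_0=3x^2+10x+9,\qquad \mathcal N=n_0+S(8x+12),$$
$$d_0=2x^2+8x+9,\qquad \mathcal M=d_0+S(x^2+10x+15).$$
Comparison of power series shows that $\varsigma:=\sinh(2k)/(2k)\le1+x/3$. Therefore
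$$v=\frac{4P[(x+1)\varsigma-1]}{(x+1)^2}+\frac{2(1-P)(\varsigma-1)}{x+2}\ \le\ \bar v:=\frac{4x\mathcal M}{9(x+1)^2(x+2)}.$$
Also $v/\bar v\to1$ as $k\to0$, which gives the stated limit of $\Lambda'$. Substitution yields
$$-u_{kk}L'-3L''\bar v=\frac{8x^2\mathcal N}{3(x+1)^4(x+2)}>0 .$$
Since $L''>0$, replacing $v$ by $\bar v$ in (4.4) gives a lower bound:
$$-\Lambda''\ge\frac{27\,(x+3)^2(x+2)\,\mathcal N}{2\mathcal M^3}>0 .\tag{4.5}$$
Thus $\Lambda''<0$ throughout $\mathcal B$. As
$$\ell''=\frac{3(4S-1)}{(1+S-2S^2)^2},$$
the lemma holds for $S\ge1/4$.

Let $S<1/4$. The hypothesis $\Lambda\le\ell$ reads
$$\frac{1+x}{\sqrt{1+x/2}}\le\frac{1+2S}{1-S}<2 .$$
It gives $x<\sqrt3$. Using $\sqrt{1+x/2}\le1+x/4$, it also gives $2/(x+2)\ge1-2S$. We use three elementary bounds:
$$\frac{\mathcal N}{n_0}\ge1+\frac{4S}3\cdot\frac2{x+2},\qquad \frac{\mathcal M}{d_0}\le1+\frac{5S}3,\qquad \frac{9(x+3)^2(x+2)\,n_0}{2d_0^3}\ge\frac2{x+2}.$$
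The first two follow by clearing denominators. The third holds on $[0,2]$, because there
$$9(x+3)^2(x+2)^2n_0-4d_0^3=324x+513x^2+256x^3+12x^4-24x^5-5x^6\ge0 .$$
Inserting these bounds in (4.5),
$$-\Lambda''\ge\frac{3(1-2S)\big(1+\frac43S-\frac83S^2\big)}{(1+\frac53S)^3}.$$
Now $(1-2S)(1+S-2S^2)^2=1-7S^2+2S^3+12S^4-8S^5\ge1-7S^2$. So $-\Lambda''>-\ell''$ follows from
$$(1-7S^2)\big(1+\tfrac43S-\tfrac83S^2\big)>(1-4S)\big(1+\tfrac53S\big)^3 .$$
The difference of the two sides is $\frac13S+2S^2+\frac{523}{27}S^3+\frac{1004}{27}S^4>0$. $\square$

To locate the uniaxial–biaxial tricritical point, define
$$D(S)=\ell(S)-S\ell'(S)+\frac{9S}{6+10S}.$$
On $[1/2,1)$ we have $\ell''\ge3$, so $D'\le-\frac32+\frac{54}{121}<0$. Direct evaluation gives $D(0.63)>1.809-1.800>0$ and $D(0.64)<1.846-1.874<0$. Thus $D$ has a unique zero $S_*$ in $[1/2,1)$, and $0.63<S_*<0.64$. Set
$$t_*=\frac{\ell(S_*)}{S_*},\qquad \lambda_*=\frac1{t_*(1+S_*)} .$$
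These satisfy $2.87<t_*<2.89$ and $0.211<\lambda_*<0.214$.

**Theorem 4.2.** *In the discrete model, for $t>t_B(\lambda)$ the equilibrium state is unique up to permutations of the axes, and $S,T'$ are analytic in $(\lambda,t)$. Moreover $\lambda_*<\lambda_{tp}<1/(6\log2)$. The complete list of transitions between the isotropic (I), uniaxial (U) and biaxial (B) phases is as follows.*

| Range of $\lambda$ | Transitions on cooling |
|---|---|
| $0<\lambda\le\lambda_*$ | I–U, first order, at $t=4\log2$; then U–B, continuous, at $\lambda t(1+S_t)=1$ |
| $\lambda_*<\lambda<\lambda_{tp}$ | I–U at $t=4\log2$, then U–B, both first order |
| $\lambda=\lambda_{tp}$ | I, U and B coexist at $t=4\log2$ |
| $\lambda_{tp}<\lambda<2/3$ | I–B, first order |
| $\lambda\ge2/3$ | I–B, continuous, at $t=1/\lambda$ |

*In particular there are exactly two tricritical points, $(\lambda_*,t_*)$ and $(2/3,3/2)$, and exactly one triple point.*

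*Proof.* On $\mathcal B$ put $\Theta=(\ell-\Lambda)/S$. Then
$$\Phi'=\tfrac23S\,(t-\Theta),\qquad (S^2\Theta')'=S(\ell''-\Lambda'').$$
By Lemma 4.2, $S^2\Theta'$ is strictly increasing wherever $\Theta\ge0$. Consequently:

(∗) If $\Theta>0$ and $S^2\Theta'\ge0$ at a point of $\mathcal B$, or in the limit at its left endpoint, then $\Theta'>0$ at all later points.

*Uniqueness.* At a local maximum of $\Phi$ in $\mathcal B$ we have $\Theta=t$ and $\Theta'\ge0$. By (∗) there is at most one such point. If $\Theta'$ vanished there, $\Theta$ would have a strict local minimum and $\Phi$ would be decreasing through the point. So the maximum is nondegenerate, and the implicit function theorem gives analyticity.

*Onset of biaxial order.* Fix $t$ and take $s=s_1:=1/(1+S_t)$. Then $\mathcal B=(S_t,1)$, $\Phi(S_t)=f_0(t)$ and $\Phi'(S_t)=0$. Lemma 4.2 gives $\Phi''(S_t+)=\frac23\gamma$, where
$$\gamma=t-\ell'(S_t)+\frac9{6+10S_t}=\begin{cases}t-3/2,&t<4\log2,\\ D(S_t)/S_t,&t\ge4\log2.\end{cases}$$
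Thus $\gamma>0$ exactly when $3/2<t<t_*$.

Suppose $\gamma\le0$. At the left endpoint of $\mathcal B$ we have $\Theta\ge t$ and $S^2\Theta'=-S_t\gamma\ge0$. By (∗), $\Phi'<0$ on $\mathcal B$, so there is no biaxial maximiser at $s=s_1$. For $s>s_1$, on the other hand, $k(S_t)>0$ and hence $\Phi(S_t)>f_0(t)$. So $s_c(t)=s_1$. The maximiser at $s_c$ is unique, and by compactness $S$ and $T'$ are continuous there.

Suppose $\gamma>0$. Then $\Phi$ exceeds $f_0(t)$ just to the right of $S_t$, so $s_c(t)<s_1$. As $s\downarrow s_c$, the biaxial maximisers accumulate at a maximiser with $s_c(1+S)\ge1$, that is, with $S>S_t$. This is not a Maier–Saupe maximiser, so it is biaxial. It coexists with the Maier–Saupe maximisers, and by Theorem 4.1 the parameter $T'$ jumps.

*Conversion to $\lambda$.* The decreasing map $t\mapsto s_c(t)/t$ sends the points $3/2<4\log2<t_*$ to $2/3>\lambda_{tp}>\lambda_*$. At $t=4\log2$ we have $s_c<s_1=2/3$, which gives $\lambda_{tp}<1/(6\log2)$. The table now follows from Theorem 4.1. $\square$

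The shape of this diagram, the continuous lines and the point $(2/3,3/2)$ agree with [1]. The other tricritical point is reported there at $(0.217,2.854)$. At that temperature $\gamma>0$, so the transition is already of first order.

## 5 Concluding remarks

The two-parameter description of the λ-model is exact at equilibrium, for continuous as well as discrete orientations. The reason is that the one-molecule partition function, at fixed field strengths, is largest when the two fields reproduce the shape of the molecular tensors. In the discrete model this leads to a complete phase diagram.

Three questions are not settled here. First, for the continuum model we have proved the phase sequence, but not the order of the transitions or the uniqueness of the biaxial state. These are now questions about the single integral (2.2). Second, our results concern global maximisers and do not classify metastable states. Third, they do not cover the Straley interaction with a $\mathbf q$–$\mathbf b$ coupling, or fields that are not aligned.
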